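\documentclass{amsart}
\usepackage{amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Exponential bounds for fields of definition]{Exponential bounds for fields of definition in homogeneous spaces}
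\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We prove that there is an absolute constant $c$ such that, over any perfect field, a homogeneous space under a connected linear group of rank $r$ has a point of degree at most $c^{r}$, whatever its stabilizers are. Likewise, any algebraic structure on an $n$-dimensional projective variety with a dense linear orbit, for instance a toric, flag or spherical variety, descends to an extension of degree at most $c^{n}$ of its field of moduli. Both bounds have the correct order of growth. This extends a theorem of G.~Bresciani on projective spaces. The main ingredient is an exponential substitute for Minkowski's bound: a finite subgroup of $\GL_{n}(\ZZ)$ always has a subgroup of index at most $c^{n}$ for which $\ZZ^{n}$ is a stably permutation lattice.
\end{abstract}

\maketitle

Throughout, $k$ is a perfect field of any characteristic, $K$ is an algebraic closure and $\gal_{k}=\gal(K/k)$. Algebraic groups are smooth, and over $K$ we identify them with their groups of points. The rank of a linear group is the dimension of its maximal tori over $K$.

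Let $X$ be a variety over $K$ carrying an algebraic structure $\xi$, for example an endomorphism, a subvariety or a cycle (see \S\ref{sect:struct}). The elements of $\gal_{k}$ which preserve the isomorphism class of $(X,\xi)$ cut out its \emph{field of moduli} $k_{\xi}$. The pair need not have a model over $k_{\xi}$, and a problem going back to Weil, Matsusaka and Shimura is to measure how far one has to go to find one.

J.~Doyle and J.~Silverman \cite{doyle-silverman} bounded the degree of the necessary extension for endomorphisms of $\PP^{n}$ of given degree, and asked for a bound in terms of $n$ alone. G.~Bresciani \cite{bresciani} found one, valid in characteristic $0$ for all structures on $\PP^{n}$ with finitely many automorphisms. His constant comes from Jordan's theorem and resembles a tower of factorials, and he suggested that a realistic estimate would need a different method. Later work has concentrated on criteria for the degree to be $1$ \cite{bresciani-vistoli-yang, bresciani-yang}.

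We show that uniform boundedness holds for all varieties with a dense linear orbit, and we determine its order of growth. Call a projective variety $X$ \emph{almost homogeneous} if the reduced identity component of $\aut(X)$ is linear and has a dense orbit. Projective toric varieties, flag varieties, spherical varieties and equivariant compactifications of connected linear groups are examples. In each dimension $\ge 2$ they form an unbounded family.

\begin{theorem}\label{thm:main}
	There is an absolute constant $c$ with the following property. Let $X$ be an almost homogeneous variety of dimension $n$ over $K$, and let $\xi$ be an algebraic structure on $X$. Then $(X,\xi)$ has a model $(Y,\eta)$ over an extension $k'/k_{\xi}$ of degree at most $c^{n}$, such that the open orbit of $Y$ has a $k'$-rational point.
\end{theorem}

The automorphism group of $\xi$ may be infinite, or have order divisible by the characteristic. If $X=\PP^{n}_{K}$ then $Y=\PP^{n}_{k'}$, so we recover Bresciani's theorem with the constant $c^{n}$.

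Theorem~\ref{thm:main} is a form of the following statement about rational points. Here the bound depends on neither the dimension nor the stabilizers.

\begin{theorem}\label{thm:hom}
	There is an absolute constant $c$ with the following property. Let $G$ be a connected linear algebraic group of rank $r$ over $k$, acting on a non-empty variety $X$ so that $G(K)$ is transitive on $X(K)$. Then $X$ has a closed point of degree at most $c^{r}$.
\end{theorem}

Since $G$ is unirational, $X$ becomes unirational over the residue field of this point. In both theorems one must have $c\ge 2$, see Remark~\ref{rmk:sharp}.

For torsors under absolutely simple groups, the splitting degrees are well understood thanks to J.~Tits \cite{tits} and B.~Totaro \cite{totaro}. Theorem~\ref{thm:hom} presents two further difficulties. One is the stabilizer, which may be an arbitrarily large finite group. The other is already present for torsors under tori. The evident way to trivialize such a torsor is to split the torus, but the splitting field of a torus of dimension $n$ can have degree $2^{n}n!$, and we know of no earlier exponential bound in this case.

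We reduce the first difficulty to the second, and resolve the second with a theorem on integral representations. Recall that a lattice $\Lambda$ with an action of a finite group is \emph{stably permutation} if $\Lambda\oplus P\simeq P'$, where $P$ and $P'$ have bases permuted by the group.

\begin{theorem}\label{thm:lattice}
	There is an absolute constant $c_{1}$ such that every finite subgroup of $\GL_{n}(\ZZ)$ has a subgroup of index at most $c_{1}^{n}$ for which $\ZZ^{n}$ is stably permutation.
\end{theorem}

Thus, over an extension of degree at most $c_{1}^{n}$, an $n$-dimensional torus becomes stably rational and loses all its non-trivial torsors, although it may remain far from split.

Theorem~\ref{thm:lattice} depends on the classification of finite simple groups, through a standard analysis of primitive linear groups (compare \cite{collins}). We also use T.~Springer's reduction to finite nilpotent stabilizers \cite{springer} and R.~Steinberg's reduction of torsors to tori \cite{steinberg}. The induction on eigenspaces in Lemma~\ref{lem:cartan} is related to the one in \cite{bresciani}.

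\section{Algebraic structures}\label{sect:struct}

Algebraic structures are meant in the sense of \cite[\S 5]{bresciani-vistoli}. We need only three of their properties, which the reader may take as axioms.
\begin{itemize}
	\item The pair $(X,\xi)$, and any isomorphism between such pairs, is defined over a finite extension of $k$.
	\item $\aut(X,\xi)$ is a closed subgroup of $\aut(X)$ with finitely many components.
	\item Galois descent for $(X,\xi)$ is effective when $X$ is projective.
\end{itemize}
It will be convenient to describe residual gerbes by group extensions.

\begin{definition}
	A \emph{Galois gerbe} is a topological group $E$ with a continuous homomorphism $E\to\gal_{k}$ which maps some open subgroup homeomorphically onto an open subgroup. We write $H_{E}$ for the kernel, which is discrete, and $k_{E}$ for the fixed field of the image. An open subgroup $E'\subset E$ is again a Galois gerbe, and its \emph{degree} in $E$ is $[k_{E'}:k_{E}]$.
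\end{definition}

Degrees are multiplicative, and the degree is at most the index $[E:E']$.

An action of $E$ on a $K$-variety $Z$ is \emph{semilinear} if every element acts by an automorphism lying over its image in $\gal_{k}$, and some open subgroup acts through a model of $Z$ over a finite extension of $k$. We use the same word for actions on algebraic groups, algebras and vector spaces. Points and subvarieties of $Z$ then have open stabilizers. If $H_{E}$ acts trivially and $Z$ is quasi-projective, the action defines a model of $Z$ over $k_{E}$.

\begin{definition}
	A Galois gerbe $E$ is \emph{linear} if $H_{E}$ is a linear algebraic group on which $E$ acts semilinearly by conjugation. It is \emph{nilpotent} if $H_{E}$ is a finite nilpotent group whose order is invertible in $k$.
\end{definition}

Nilpotent gerbes are profinite, and their open subgroups are nilpotent gerbes.

The semilinear automorphisms of $(X,\xi)$ form a Galois gerbe $E_{\xi}$ with kernel $\aut(X,\xi)$ and field $k_{\xi}$. Its topology is defined by any model over a finite extension. An open subgroup $E\subset E_{\xi}$ with $H_{E}=1$ is a descent datum, so it gives a model of $(X,\xi)$ over $k_{E}$. If $X$ is almost homogeneous, then $E_{\xi}$ is linear.

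The next lemma is essentially \cite[Theorem 3.4]{springer}.

\begin{lemma}\label{lem:springer}
	A linear Galois gerbe has a nilpotent open subgroup of degree $1$.
\end{lemma}

\begin{proof}
	Among the open subgroups of degree $1$ with Zariski closed kernel, choose $E$ with $H=H_{E}$ minimal. Suppose that $B\subset H$ is a closed subgroup whose $E$-conjugates are all $H$-conjugates. Its normalizer in $E$ is open of degree $1$, so $B$ is normal by minimality. Taking for $B$ a Borel subgroup of $H^{\circ}$, we see that $H^{\circ}$ is solvable.

	Assume $H^{\circ}\neq 1$. Then there is a closed subgroup $H_{1}\subsetneq H^{\circ}$, normal in $E$, such that $A=H^{\circ}/H_{1}$ is commutative and is either divisible with finite $m$-torsion for all $m$, or killed by $p=\operatorname{char}k>0$. The group $E/H^{\circ}$ is profinite, and the extension $E/H_{1}$ has a class in the continuous cohomology group $H^{2}(E/H^{\circ},A)$. This class comes from a finite submodule of $A$. In the first case, this is because the class is torsion. In the second, the finitely many values of a cocycle generate a finite submodule. We get an open subgroup of $E$ of degree $1$ whose kernel is a finite union of cosets of $H_{1}$, a contradiction.

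	So $H$ is finite. Taking for $B$ the Sylow subgroups, we see that $H$ is nilpotent. In characteristic $p>0$, write $H=H_{p}\times H'$ with $H_{p}$ the Sylow $p$-subgroup. The extension $E/H'$ of $\gal_{k_{E}}$ by $H_{p}$ splits, because $\operatorname{cd}_{p}(k_{E})\le 1$ \cite[I.3.4, II.2.2]{serre}. By minimality, $H_{p}=1$.
\end{proof}

\section{Group theoretic bounds}

Our first lemma is an easy relative of \'A.~Seress's theorem on solvable permutation groups \cite{seress}.

\begin{lemma}\label{lem:colour}
	If a nilpotent group $H$ acts on a finite set $\Omega$, there is a colouring of $\Omega$ with three colours such that every element of $H$ preserving it acts trivially.
\end{lemma}

\begin{proof}
	We use induction on $|\Omega|$. Treating the orbits separately, we may assume that $H\neq 1$ acts faithfully and transitively. A central subgroup $C$ of prime order $q$ then acts freely. Colour $\Omega/C$ by induction. The non-constant colourings of a $C$-torsor have no non-trivial automorphisms, and they form $(3^{q}-3)/q\ge 3$ isomorphism classes. Assign different classes to the three colours, and colour each $C$-orbit according to its colour in $\Omega/C$. An element of $H$ preserving the result commutes with $C$, so it preserves the colouring of $\Omega/C$. Hence it maps each $C$-orbit to itself, and it is the identity on each of them.
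\end{proof}

We turn to Theorem~\ref{thm:lattice}. For a finite group $\Gamma$ acting on a lattice $\Lambda$, let $\mu(\Gamma,\Lambda)$ be the least index of a subgroup for which $\Lambda$ is stably permutation. Let $f(n)$ be the maximum of $\mu$ over all lattices of rank $n$; it is finite by Minkowski's bound.

Stably permutation lattices are preserved by restriction, induction, direct sums and tensor products. If $\Lambda\oplus M$ and $M$ are stably permutation, so is $\Lambda$. Moreover $\operatorname{Ext}^{1}$ vanishes between permutation lattices, hence between stably permutation ones. Therefore an exact sequence of lattices $0\to\Lambda'\to\Lambda\to\Lambda''\to 0$ gives
\begin{equation}\label{eq:ext}
	\mu(\Gamma,\Lambda)\le\mu(\Gamma,\Lambda')\,\mu(\Gamma,\Lambda'').
\end{equation}

\begin{lemma}\label{lem:induced}
	If $\Lambda=\bigoplus_{i\in I}M_{i}$, where the $M_{i}$ have rank $d$ and are permuted by $\Gamma$, then $\mu(\Gamma,\Lambda)\le f(d)^{|I|}$.
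\end{lemma}

\begin{proof}
	By \eqref{eq:ext} we may assume that $\Gamma$ is transitive on $I$. The stabilizer of a summand has a subgroup $\Delta$ of index $e\le f(d)$ for which that summand is stably permutation. The group $\Gamma$ permutes the $e^{|I|}$ sections of $\Gamma/\Delta\to I$. Let $\Gamma'$ be the stabilizer of one of them. If this section sends $i$ to $g\Delta$, then the stabilizer $\Gamma'_{i}$ lies in $g\Delta g^{-1}$, so $M_{i}$ is stably permutation for $\Gamma'_{i}$. As a $\Gamma'$-lattice, $\Lambda$ is a sum of lattices induced from the $M_{i}$.
\end{proof}

A lattice in an induced representation is usually not induced. The following lemma says that it becomes so, up to a few blocks, on a subgroup of small index.

\begin{lemma}\label{lem:imprimitive}
	Suppose that $\Lambda_{\QQ}=W_{1}\oplus\dots\oplus W_{m}$, where the $W_{i}$ have dimension $d$ and are permuted primitively by $\Gamma$. Then $\mu(\Gamma,\Lambda)\le (5d\,f(d))^{m}$.
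\end{lemma}

\begin{proof}
	Let $s$ be the least prime $\ge\max(5,d+2)$. By Bertrand's postulate, $s\le 5d$. Let $\Pi$ be the group induced by $\Gamma$ on $\{1,\dots,m\}$. If $|\Pi|\le s^{m}$, we pass to the kernel of $\Gamma\to\Pi$ and apply \eqref{eq:ext}. This covers the case $m\le s$. It also covers the case in which $\Pi$ does not contain $\alt(m)$, since then $|\Pi|<4^{m}$ by a theorem of C.~Praeger and J.~Saxl \cite{praeger-saxl}.

	Assume then that $m>s$ and $\Pi\supset\alt(m)$. Every $s$-cycle has a lift to $\Gamma$ whose order is a power of $s$. As $\GL_{d}(\QQ)$ has no element of order $s$, such a lift is the identity on all the $W_{i}$ outside the cycle. Call it a good lift.

	Write $\{1,\dots,m\}=S\sqcup\{j\}\sqcup I$ with $|S|=s-1$. The subgroup $\Gamma'$ fixing every index in $S\cup\{j\}$ has index at most $m^{s}\le s^{m}$. Let $\Lambda_{1}\subset\Lambda$ consist of the vectors whose components indexed by $S$ vanish, and let $\Lambda_{2}$ be the projection of $\Lambda_{1}$ to $\bigoplus_{i\in I}W_{i}$. We claim that
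	\[\Lambda_{2}=\bigoplus_{i\in I}(\Lambda_{2}\cap W_{i}).\]
	Take $x\in\Lambda_{1}$ and $i\in I$. If $g$ is a good lift of an $s$-cycle on $S\cup\{i\}$, then $x-gx=x_{i}-gx_{i}$, and $g(i)\in S$. Let $h$ be a good lift of an $s$-cycle on $S\cup\{j\}$ which sends $g(i)$ to $j$. Then
	\[h(x-gx)=x_{i}-hgx_{i}\in\Lambda\cap(W_{i}\oplus W_{j}).\]
	This vector lies in $\Lambda_{1}$ and projects to $x_{i}$, which proves the claim.

	Lemma~\ref{lem:induced} now gives $\mu(\Gamma',\Lambda_{2})\le f(d)^{m-s}$. The kernel of $\Lambda_{1}\to\Lambda_{2}$ has rank $d$, and $\Lambda/\Lambda_{1}$ is an iterated extension of $s-1$ $\Gamma'$-lattices of rank $d$. By \eqref{eq:ext}, $\mu(\Gamma',\Lambda)\le f(d)^{m}$.
\end{proof}

By the \emph{standard representation} of $\alt(b)$ we mean the summand of dimension $b-1$ of the permutation representation.

\begin{lemma}\label{lem:standard}
	Suppose that $\Gamma$ has a normal subgroup $N\simeq\alt(b)$, $b\ge 7$, and that $\Lambda_{\QQ}$ is a sum of $u$ copies of the standard representation of $N$. Then $\mu(\Gamma,\Lambda)\le b\,f(u)^{2}$.
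\end{lemma}

\begin{proof}
	Since $\aut(N)$ is the symmetric group, $\Gamma$ acts on $\{1,\dots,b\}$, extending the action of $N$. Let $P$ be the $\Gamma$-lattice generated by $w_{1},\dots,w_{b}$ with the relation $\sum w_{i}=0$, and let $Q\subset P$ be spanned by the differences $w_{i}-w_{j}$. The $\Gamma$-lattice $M=\Hom_{N}(Q,\Lambda)$ has rank $u$. We have $\Lambda_{\QQ}=P\otimes M_{\QQ}$ and $Q\otimes M\subset\Lambda$.

	Let us check that $\Lambda\subset P\otimes M$. Write $x\in\Lambda$ as $\sum w_{i}\otimes x_{i}$, with $x_{i}\in M_{\QQ}$ and $x_{b}=0$. For distinct indices $i,j,h,l,l'$, the $3$-cycles $\sigma=(i\,j\,h)$ and $\tau=(j\,l\,l')$ of $N$ give
	\[(1-\tau)(1-\sigma)x=(w_{j}-w_{l})\otimes(x_{j}-x_{i})\in\Lambda.\]
	As $N$ is doubly transitive, it follows that $x_{j}-x_{i}\in M$. Taking $i=b$, we get $x_{j}\in M$.

	The stabilizer $\Gamma'$ of $w_{b}$ has index $b$, and it permutes the basis $w_{1},\dots,w_{b-1}$ of $P$. Let $\Sigma\colon P\otimes M\to M$ be the sum of the coordinates in this basis. Then $Q\otimes M=\Sigma^{-1}(bM)$, so $\Lambda=\Sigma^{-1}(L)$ for a $\Gamma'$-lattice $L$ with $bM\subset L\subset M$. Thus $\Lambda$ is the kernel of
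	\[(P\otimes M)\oplus L\to M,\qquad (x,y)\mapsto\Sigma(x)-y.\]
	This map has the equivariant section $z\mapsto(w_{b}\otimes z,-bz)$. Hence $\Lambda\oplus M\simeq(P\otimes M)\oplus L$, and $\Lambda$ is stably permutation for any subgroup of $\Gamma'$ for which both $M$ and $L$ are.
\end{proof}

We use the classification of finite simple groups through the following two facts.

\begin{theorem}\label{thm:cfsg}
	Every finite simple group is generated by two elements. Moreover, there is a constant $a$ such that, if a quasisimple group $L$ has a faithful irreducible complex representation of dimension $d$, then either $\log|L/Z(L)|\le a\sqrt{d}\log d$, or $d\ge 6$, $L\simeq\alt(d+1)$ and the representation is the standard one.
\end{theorem}

The first statement is in \cite{aschbacher-guralnick}. For the second, finitely many groups can be absorbed in $a$. For groups of Lie type, the bounds of \cite{landazuri-seitz} give $\log|L/Z(L)|=O(\log^{2}d)$. For large $b$, every non-trivial irreducible projective representation of $\alt(b)$ other than the standard one has dimension at least $b(b-3)/4$, by \cite{rasala} and \cite{schur}.

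\begin{lemma}\label{lem:primitive}
	There is a constant $c_{0}\ge 1$ such that a finite subgroup $\Gamma\subset\GL_{n}(\ZZ)$ which is irreducible and primitive over $\QQ$ either has order at most $c_{0}^{n}$, or satisfies the hypothesis of Lemma~\ref{lem:standard}.
\end{lemma}

\begin{proof}
	We may assume $n\ge 2$. By Clifford's theorem, $\QQ^{n}$ is isotypic for every normal subgroup $N$. The irreducible constituents of $N$ on $\CC^{n}$ are thus Galois conjugate, hence all faithful. In particular, an abelian normal subgroup is cyclic, of order $e$ with $\varphi(e)\le n$, so that $e\le 2n^{2}$.

	Let $F$ be the Fitting subgroup, and let $Z\subset F$ be maximal among the abelian subgroups of $F$ which are normal in $\Gamma$. Its centralizer $F_{0}$ in $F$ has index at most $n$, and has centre $Z$. If $F_{0}$ had class $\nu\ge 3$, the term $\gamma_{\nu-1}(F_{0})$ of its lower central series would be abelian and non-central, contradicting the maximality of $Z$. So $F_{0}$ has class at most $2$. A faithful irreducible character of $F_{0}$ therefore vanishes outside $Z$, and $[F_{0}:Z]\le n^{2}$. We obtain $|F|\le 2n^{5}$ and $\log|\aut(F)|=O(\log^{2}n)$.

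	Let $L=L_{1}\cdots L_{t}$ be the product of the components of $\Gamma$. An irreducible constituent of $L$ is a tensor product of faithful irreducible representations of the $L_{i}$, of dimensions $d_{i}\ge 2$. So $\prod d_{i}\le n$ and $t\le\log_{2}n$. Suppose that some $L_{i}$ is in the second case of Theorem~\ref{thm:cfsg}, with $d_{i}>\sqrt{n}$. Then $\QQ^{n}$ is a sum of standard representations of $L_{i}$. A conjugate $L_{j}\neq L_{i}$ would have $d_{j}=d_{i}$, which is impossible. Hence $L_{i}$ is normal, and Lemma~\ref{lem:standard} applies.

	Otherwise, $\log|L_{i}/Z(L_{i})|=O(\sqrt{n}\log n)$ for every $i$. As $L$ is perfect, $\aut(L)$ embeds in the automorphism group of $L/Z(L)$, which has $2t$ generators. Thus $\log|\aut(L)|=O(\sqrt{n}\log^{3}n)$. The centralizer of $FL$ in $\Gamma$ is contained in $F$ \cite[\S 31]{aschbacher}, so
	\[\log|\Gamma|\le\log\bigl(|F|\cdot|\aut(F)|\cdot|\aut(L)|\bigr)=O(n).\qedhere\]
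\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
	Put $c_{1}=1000c_{0}$ and $g(n)=c_{1}^{n}/(10n)^{3}$. We prove $f(n)\le g(n)$ by induction on $n\ge 1$. Let $\Gamma\subset\GL_{n}(\ZZ)$ be finite, and write $\mu=\mu(\Gamma,\ZZ^{n})$.

	{\bf Case 1: $\QQ^{n}$ is reducible.} By \eqref{eq:ext}, $\mu\le g(u)g(v)$ for some positive $u,v$ with $u+v=n$. This is at most $g(n)$, because $10uv\ge u+v$.

	{\bf Case 2: $\QQ^{n}$ is irreducible and imprimitive.} Choose a system of imprimitivity with the least number $m\ge 2$ of blocks, and let $d=n/m$. The blocks are permuted primitively. Since $200^{m}\ge 1000m^{3}$, Lemma~\ref{lem:imprimitive} gives
	\[\mu\le(5d\,g(d))^{m}=\frac{c_{1}^{n}}{(200d^{2})^{m}}\le g(n).\]

	{\bf Case 3: $\QQ^{n}$ is irreducible and primitive.} We apply Lemma~\ref{lem:primitive}. In its first case, $\mu\le c_{0}^{n}\le g(n)$, because $(10n)^{3}\le 1000^{n}$. In its second case $n\ge 6$, and Lemma~\ref{lem:standard} gives $\mu\le(n+1)c_{1}^{n/3}$. This is at most $g(n)$, because $(n+1)(10n)^{3}\le 100^{n}\le c_{1}^{2n/3}$.
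\end{proof}

\begin{corollary}\label{cor:torsors}
	A torsor under a torus of dimension $n$ over $k$ has a point of degree at most $c_{1}^{n}$. A torsor under a connected reductive group of rank $r$ over $k$ has a point of degree at most $c_{1}^{3r}$.
\end{corollary}

\begin{proof}
	A torus with stably permutation character lattice has no non-trivial torsors, by Hilbert's Theorem 90. This proves the first statement.

	By \cite[Theorem 11.1]{steinberg}, every torsor under a quasi-split semisimple group over a perfect field comes from a maximal torus. A connected reductive group is the twist of a quasi-split one by a torsor under the adjoint group of the latter. If its rank is $r$, it therefore becomes quasi-split in degree at most $c_{1}^{r}$.

	Now let $Y$ be a $G$-torsor and $G'=\aut_{G}(Y)$. After an extension of degree at most $c_{1}^{2r}$, we can choose maximal tori and Borel subgroups $T\subset B\subset G$ and $T'\subset B'\subset G'$. Each point of $Y(K)$ defines an isomorphism $G_{K}\simeq G'_{K}$. The points which carry $(T,B)$ to $(T',B')$ form a $T$-torsor, and we apply the first statement to it.
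\end{proof}

\section{Gerbes acting on algebras}

Let $\cA=\prod_{j=1}^{t}M_{n_{j}}(K)$ be a semisimple algebra. Its \emph{size} is $n=\sum n_{j}$, and a \emph{Cartan subalgebra} is a subalgebra isomorphic to $K^{n}$.

\begin{lemma}\label{lem:cartan}
	If a nilpotent gerbe $E$ acts semilinearly on $\cA$, there is a Cartan subalgebra whose $E$-orbit has at most $3^{n-t}$ elements.
\end{lemma}

\begin{proof}
	We use induction on $n$, and for given $n$ we first treat $t\ge 2$. Pick one simple factor in each $E$-orbit, and apply the inductive hypothesis to the action of its stabilizer. Translating by $E$, we equip each factor $M_{n_{j}}(K)$ with a set of at most $3^{n_{j}-1}$ Cartan subalgebras. Their products form an $E$-stable set with at most $3^{n-t}$ elements.

	Now let $\cA=M_{n}(K)$, and let $\bar{H}\subset\PGL_{n}(K)$ be the image of $H_{E}$. If $\bar{H}=1$, then $\cA$ descends to a central simple algebra over $k_{E}$, and we take an \'etale subalgebra of dimension $n$. Otherwise, let $A$ be a minimal non-trivial $E$-stable subgroup of the centre of $\bar{H}$. It is an elementary abelian $q$-group for a prime $q\neq\operatorname{char}k$. Commutators of lifts to $\GL_{n}(K)$ define an alternating pairing on $A$ with $E$-stable radical, so the pairing is either trivial or non-degenerate. Let $B=A$ in the first case, and let $B\subset A$ be a maximal isotropic subgroup in the second.

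	The inverse image of $B$ in $\GL_{n}(K)$ is diagonalizable, with $t'\ge 2$ eigenspaces. Its centralizer $\cB\subset\cA$ is semisimple of size $n$, with $t'$ factors. We claim that the $E$-orbit of $B$ has at most $3^{t'-1}$ elements. This is clear in the first case. In the second, write $|A|=q^{2s}$. The group $A/B$ permutes the eigenspaces freely, so $t'\ge q^{s}$, while the number of maximal isotropic subgroups is
	\[\prod_{i=1}^{s}(q^{i}+1)\le\prod_{i=1}^{s}3^{q^{i}-q^{i-1}}=3^{q^{s}-1}.\]
	By the case already treated, $\cB$ has a Cartan subalgebra with at most $3^{n-t'}$ conjugates under the stabilizer of $B$. Its $E$-orbit has at most $3^{n-1}$ elements.
\end{proof}

Put $c_{2}=9c_{1}$.

\begin{proposition}\label{prop:algebra}
	Let a nilpotent gerbe $E$ act semilinearly on a semisimple algebra $\cA$ of size $n$. There is an open subgroup $E'$ of degree at most $c_{2}^{n}$ such that $H_{E'}$ acts trivially on $\cA$.
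\end{proposition}

\begin{proof}
	By Lemma~\ref{lem:cartan}, a subgroup $E_{1}$ of index at most $3^{n}$ stabilizes a Cartan subalgebra $\cT$. Apply Lemma~\ref{lem:colour} to the action of $H_{E_{1}}$ on the $n$ primitive idempotents of $\cT$. The stabilizer $E_{2}$ of the colouring has index at most $3^{n}$ in $E_{1}$, and $H_{E_{2}}$ acts trivially on $\cT$.

	The automorphisms of $\cA$ which are trivial on $\cT$ form the torus $T=\cT^{*}/Z(\cA)^{*}$. It contains the image $\bar{H}$ of $H_{E_{2}}$. Let $Y$ be the variety of systems of matrix units $(e_{uv})$ of $\cA$, indexed by the pairs of primitive idempotents $u,v\in\cT$ lying in the same simple factor, with $e_{uu}=u$. Then $Y$ is a $T$-torsor, and $E_{2}$ acts semilinearly and compatibly on $T$ and $Y$.

	The group $H_{E_{2}}$ acts trivially on $T/\bar{H}$ and on $Y/\bar{H}$. So $Y/\bar{H}$ descends to a torsor under a torus of dimension at most $n$ over $k_{E_{2}}$. By Corollary~\ref{cor:torsors}, it has a point over an extension $k'$ of degree at most $c_{1}^{n}$. Lift this point to $y\in Y$, and let $E'\subset E_{2}$ be the stabilizer of $y$. Then $k_{E'}\subset k'$. The group $H_{E'}$ fixes a system of matrix units, so it acts trivially on $\cA$.
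\end{proof}

\begin{corollary}\label{cor:reductive}
	Let a nilpotent gerbe $E$ act semilinearly on a connected reductive group $G$ of rank $r$. There is an open subgroup $E'$ of degree at most $c_{2}^{32r}$ such that $H_{E'}$ acts trivially on $G$.
\end{corollary}

\begin{proof}
	Let $S$ be a split simple adjoint group of rank $l$ over $k$. Then $\aut(S)$ acts over $k$, faithfully on $K$-points, on a split semisimple algebra of size at most $31l$. Indeed, for $l\le 8$ we may take $\End(\operatorname{Lie}S)$. For $l>8$ we take $M_{2l+1}$ in type $B$, $M_{2l}$ in types $C$ and $D$, and $M_{l+1}\times M_{l+1}$ in type $A$. In the last case $g\in\PGL_{l+1}$ acts by $(g,{}^{t}g^{-1})$, and the automorphism $g\mapsto{}^{t}g^{-1}$ exchanges the factors.

	Identify the adjoint group $G^{\mathrm{ad}}$ with the base change of a product of such groups. Its group of semilinear automorphisms is $\aut(G^{\mathrm{ad}})\rtimes\gal_{k}$, and it acts on the product $\cA_{0}$ of the corresponding $K$-algebras. So $E$ acts semilinearly on $\cA_{0}$. Let $\Lambda$ be the character lattice of the maximal central torus of $G$. We may assume $r\ge 1$, and we apply Proposition~\ref{prop:algebra} to $\cA_{0}\times\End(K\oplus\Lambda_{K})$, which has size at most $32r$.

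	The resulting group $H_{E'}$ acts trivially on $G^{\mathrm{ad}}$, hence on the derived group of $G$. It also acts trivially on $\Lambda_{K}$, hence on $\Lambda$, because its order is invertible in $k$. So it acts trivially on $G$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:hom}}

Both theorems follow from one statement about fixed points. Let a nilpotent gerbe $E$ act semilinearly on a connected linear group $G$ over $K$.

\begin{definition}
	A \emph{homogeneous set} for $(G,E)$ is a non-empty set $O$ with an action of $G\rtimes E$, such that $G$ acts transitively with Zariski closed stabilizers and $E$ acts with open stabilizers.
\end{definition}

\begin{lemma}\label{lem:unipotent}
	If $G$ is unipotent, $E$ has a fixed point in every homogeneous set $O$.
\end{lemma}

\begin{proof}
	We may assume $G\neq 1$, and we use induction on $\dim G$. Let $G'$ be the derived group and $S\subset G$ the stabilizer of a point. The closed subgroup $G'S$ does not depend on the point, so it is $E$-stable. The set $G'\backslash O$ is a torsor under the connected commutative unipotent group $A=G/G'S$, and defines a class in $H^{1}(E,A)$.

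	Let $H=H_{E}$. Multiplication by $|H|$ is bijective on $A$, so $H^{1}(E,A)=H^{1}(k_{E},A^{H})$. The group $A^{H}$ is connected, being the image of $a\mapsto\sum_{h\in H}ha$. A connected unipotent group over a perfect field has trivial $H^{1}$ \cite[III.2.1]{serre}. Hence $E$ stabilizes a $G'$-orbit, and we apply the inductive hypothesis to this orbit.
\end{proof}

Put $c_{3}=c_{2}^{64}c_{1}^{3}$.

\begin{proposition}\label{prop:fixed}
	If $G$ has rank $r$, every homogeneous set $O$ has a point whose stabilizer in $E$ has degree at most $c_{3}^{r}$.
\end{proposition}

\begin{proof}
	We may assume $k=k_{E}$.

	{\bf Case 1: $G$ is reductive and $H_{E}$ is trivial.} Then $E=\gal_{k}$, and $G$ is defined over $k$. Choose $x\in O$. Its stabilizer in $G\rtimes\gal_{k}$ is a linear Galois gerbe, whose field is $k$ because $G$ is transitive. Apply Lemma~\ref{lem:springer} to it, and then Corollary~\ref{cor:reductive} to the action on $G$ by conjugation. We obtain an open subgroup $F\subset G\rtimes\gal_{k}$ fixing $x$, such that $[k_{F}:k]\le c_{2}^{32r}$ and $Z=H_{F}$ is a finite central subgroup of $G$.

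	Since $Z$ is central and normalized by $F$, it is defined over $k_{F}$. The subgroup $F/Z$ of $(G/Z)\rtimes\gal_{k_{F}}$ is the graph of a continuous cocycle. By Corollary~\ref{cor:torsors}, this cocycle becomes a coboundary over an extension $k'/k_{F}$ of degree at most $c_{1}^{3r}$. This means that $F$ contains $g\gal_{k'}g^{-1}$ for some $g\in G$. The point $g^{-1}x$ is fixed by $\gal_{k'}$, and $[k':k]\le c_{2}^{32r}c_{1}^{3r}$.

	{\bf Case 2: $G$ is reductive.} By Corollary~\ref{cor:reductive}, there is an open subgroup $E'$ of degree at most $c_{2}^{32r}$ whose kernel $H$ acts trivially on $G$. Then $G\rtimes\gal_{k_{E'}}$ acts on $H\backslash O$. The stabilizers in $G$ are finite unions of cosets of closed subgroups, so this is a homogeneous set. By Case 1, it has a point fixed by $\gal_{k'}$, where $[k':k_{E'}]\le c_{2}^{32r}c_{1}^{3r}$. If $x\in O$ lifts this point, the field of the stabilizer of $x$ is contained in $k'$.

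	{\bf Case 3: $G$ is arbitrary.} Let $R$ be the unipotent radical. Apply Case 2 to the homogeneous set $R\backslash O$ for $(G/R,E)$. We get an open subgroup of degree at most $c_{3}^{r}$ which stabilizes an $R$-orbit. By Lemma~\ref{lem:unipotent}, it fixes a point of this orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
	Apply Proposition~\ref{prop:fixed} with $E=\gal_{k}$ and $O=X(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	The case $n=0$ is trivial. Let $G$ be the reduced identity component of $\aut(X)$, and $O\subset X(K)$ its open orbit. A maximal torus of $G$ acts faithfully on $X$, so $G$ has rank at most $n$. By Lemma~\ref{lem:springer}, there is a nilpotent open subgroup $E\subset E_{\xi}$ with $k_{E}=k_{\xi}$. It acts semilinearly on $G$ by conjugation, and $O$ is a homogeneous set. By Proposition~\ref{prop:fixed}, there is a point $x\in O$ whose stabilizer $E_{x}$ has degree at most $c_{3}^{n}$.

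	The gerbe $E_{x}$ acts semilinearly on the tangent space $T_{x}X$. Proposition~\ref{prop:algebra}, applied to $\End(K\oplus T_{x}X)$, gives an open subgroup $E'\subset E_{x}$ of degree at most $c_{2}^{n+1}$ such that $H_{E'}$ acts trivially on $T_{x}X$. Since the order of $H_{E'}$ is invertible in $k$, it acts trivially on the completed local ring at $x$, and hence on $X$. Thus $H_{E'}=1$.

	So $E'$ defines a model of $(X,\xi)$ over $k'=k_{E'}$, and $x$ descends to a rational point of it. Since $[k':k_{\xi}]\le c_{3}^{n}c_{2}^{n+1}$, we may take $c=c_{3}c_{2}^{2}$.
\end{proof}

\begin{remark}\label{rmk:sharp}
	None of the three theorems holds with a subexponential bound. For Theorem~\ref{thm:lattice}, take the group of diagonal sign matrices. Each of its non-trivial subgroups has non-zero $H^{1}$ with coefficients in $\ZZ^{n}$, so the index $2^{n}$ is necessary.

	For the other two, let $k=\CC(a_{1},b_{1},\dots,a_{n},b_{n})$, and let $Y$ be the product of the conics attached to the quaternion algebras $(a_{i},b_{i})$. It is homogeneous under a group of rank $n$. The tensor product of these algebras is a division algebra of degree $2^{n}$, so $2^{n}$ divides the degree of every closed point of $Y$. Finally, let $\eta$ be a divisor on $Y$ with trivial stabilizer in $\aut(Y_{K})$. Then $(Y,\eta)_{K}$ has field of moduli $k$, and each of its models is a base change of $(Y,\eta)$.
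\end{remark}

\begin{remark}
	We have not determined the best value of $c$, and the one given by the proof is very large. A more serious limitation is that we need a dense orbit. We do not know whether every rationally connected variety of dimension $n$ in characteristic $0$ has a closed point of degree at most exponential in $n$.
\end{remark}

\end{document}
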